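\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textsc{#1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{Embedded standing waves for the NLS on metric graphs and a combinatorial dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the focusing or defocusing nonlinear Schr\"odinger equation (NLS), on a finite graph with half-lines and Kirchhoff conditions, has standing waves of positive frequency. Such waves vanish on the half-lines, so they solve an overdetermined problem. Their linear counterparts require exceptional edge lengths, and the same has been expected in the nonlinear case. We show that the answer depends on the combinatorics of the graph, which we assume to be simple and without adjacent terminal edges. If one of three explicit counting conditions holds, there are infinitely many such waves for every choice of pairwise incommensurable lengths. If none holds, then for almost every choice of lengths there is no such wave with zero current. When every vertex carries a half-line, the restriction on the current can be dropped and the criterion is the failure of Laman's count from planar rigidity. Finally, under any of the three conditions and for a residual set of lengths, the linear operator has no eigenvalues while the NLS has standing waves of arbitrarily small $H^1$ norm.
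\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

The nonlinear Schr\"odinger equation on a metric graph models waves in networks of optical fibres and in branched atom traps. On graphs with half-lines, most of the literature concerns standing waves whose frequency lies below the continuous spectrum (see the review \cite{KNP}). In this paper we study those whose frequency lies inside it.

Let $\Gamma=(V,E)$ be a finite connected graph with $E\neq\emptyset$ and edge lengths $\ell\in(0,\infty)^E$. The metric graph $\G$ is obtained by attaching one or more half-lines at each vertex of a nonempty set $B\subset V$. A vertex outside $B$ of degree one is called \emph{terminal}, and so is its edge. Vertices outside $B$ of degree two play no role and are suppressed. After this reduction we assume throughout that
\begin{itemize}
\item[(H)] $\Gamma$ has no loops or multiple edges, and no two terminal edges meet.
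\end{itemize}
Let $H_\G=-d^2/dx^2$ with Kirchhoff conditions: functions in its domain are $H^2$ on each edge and half-line, are continuous, and have outgoing derivatives summing to zero at each vertex. Fix $p>2$ and $\sigma=\pm1$. The standing waves $e^{-i\omega t}u$ of the equation $i\partial_t\psi=H_\G\psi+\sigma|\psi|^{p-2}\psi$ are given by
\begin{equation}\label{stat}
-u''+\sigma|u|^{p-2}u=\omega u,\qquad u\in D(H_\G),\quad u\neq0 .
\end{equation}
We call a standing wave \emph{embedded} if $\omega>0$. In the defocusing case $\sigma=1$ all standing waves are embedded, as one sees by testing \eqref{stat} with $\bar u$.

Put $\gamma=(p-2)/2$, $\omega=k^2$ and $u(x)=k^{1/\gamma}U(kx)$. Then $U$ solves
\begin{equation}\label{ode}
-U''+\sigma|U|^{p-2}U=U
\end{equation}
on the graph with lengths $k\ell$, and the quantity
\begin{equation}\label{energy}
s=|U'|^2+W(|U|),\qquad W(r)=r^2-\frac{2\sigma}{p}r^p,
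\end{equation}
is constant on each edge. On a half-line $(U,U')\to0$, so $s=0$. Since \eqref{energy} is positive for small nonzero $(U,U')$, uniqueness for \eqref{ode} gives $U\equiv0$ there. Thus an embedded wave satisfies both the Kirchhoff and the Dirichlet condition on $B$. The same overdetermined problem arises if the nonlinearity acts only on the bounded edges.

In the linear case, solutions exist only for exceptional lengths (see \cite{BL,CT} and the Appendix). Gnutzmann and Waltner \cite{GW} call the nonlinear solutions \emph{topological bound states}. From the number of conditions to be imposed, they predict that these are as non-generic as the linear ones, and they leave a detailed analysis open. Several results agree with this prediction. Serra and Tentarelli \cite{ST} exclude embedded waves on trees with at most one terminal edge, and construct them on other graphs for commensurable lengths. On a ring with half-lines attached at two points, Noja, Rolando and Secchi \cite{NRS} find them exactly when the two arcs have a rational ratio. On the other side, Band, Gnutzmann and Krueger \cite{BGK} construct, for arbitrary lengths, real solutions of the cubic equation that vanish at the centre of a compact star with three or more Dirichlet ends. These become embedded waves if a half-line is attached at the centre, and this is the closest earlier result known to us.

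Our aim is to decide which behaviour occurs on a given graph. Let $\emptyset\ne Z\subset V$. A \emph{$Z$-bridge} is either a \emph{chord}, that is, an edge with both ends in $Z$, or the set of all edges meeting one connected component of $\Gamma-Z$. The vertices of this component are the \emph{inner vertices} of the bridge. The vertices of $Z$ met by a bridge $P$ are its \emph{attachments}, and form a set $Z_P\neq\emptyset$. A bridge is \emph{closed} if it has no inner vertex in $B$; in particular chords are closed. We consider the following conditions:
\begin{itemize}
\item[(T$_1$)] for some $z\in V$, at least two edges at $z$ belong to closed $\{z\}$-bridges;
\item[(T$_2$)] some $Z$ with $|Z|\ge2$ has at least $2|Z|-2$ chords;
\item[(T$_3$)] some $Z$ with $|Z|\ge2$ has at least $2|Z|$ closed bridges.
\end{itemize}
The current $\operatorname{Im}(\bar uu')$ of a standing wave is constant on each edge. We call $u$ \emph{current-free} if it vanishes on all edges. Real waves are current-free, but a current-free wave may have different phases on different edges.

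The first two results give the classification.

\begin{theorem}\label{thm1}
Assume that one of \emph{(T$_1$)--(T$_3$)} holds and that the edge lengths are pairwise incommensurable. Then there is a sequence of current-free embedded standing waves whose frequencies tend to $+\infty$. Under \emph{(T$_1$)} they can be chosen real. Under \emph{(T$_2$)} such a sequence exists for every $\ell\in(0,\infty)^E$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume that none of \emph{(T$_1$)--(T$_3$)} holds. Then, for $\ell$ outside a meagre set of measure zero, there is no current-free embedded standing wave. If only \emph{(T$_1$)} is assumed to fail, the same is true of real embedded standing waves.
\end{theorem}

In particular the prediction of \cite{GW} fails, for all lengths, on every graph with $|E|\ge2|V|-2$. This includes the tetrahedron with two half-lines considered in \cite{GSD}.

The restriction to zero current in Theorem \ref{thm2} is often vacuous. The current is conserved at the vertices and vanishes on the edges meeting $B$, so it is a circulation on $\Gamma-B$. Hence \emph{all} embedded waves are current-free when every cycle of $\Gamma$ meets $B$, for instance when $\Gamma$ is a tree or $B=V$. Theorem \ref{thm2} says nothing about waves carrying a current around a cycle that avoids $B$.

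The last theorem shows that trapping is not only a large-amplitude effect. Absence of eigenvalues does not force small solutions to leave the compact part of the graph, even in the defocusing case.

\begin{theorem}\label{thm3}
Assume that one of \emph{(T$_1$)--(T$_3$)} holds. For a residual set of $\ell\in(0,\infty)^E$, the operator $H_\G$ has no eigenvalues and \eqref{stat} has embedded solutions of arbitrarily small $H^1$ norm.
\end{theorem}

Sections \ref{sec1}, \ref{sec2} and \ref{sec3} contain the proofs, and Section \ref{secex} gives examples. The mechanism is visible on the tetrahedron. Since the period of a solution of \eqref{ode} depends on its amplitude, every edge carries solutions vanishing at both ends for all large $\omega$. Each of them can be multiplied by its own phase. With suitable signs, the four Kirchhoff conditions reduce to six real equations, and there are six unknowns: five relative phases and $\omega$. In general we justify this kind of count by a theorem of Lov\'asz \cite{Lov}, used as in the Lov\'asz--Yemini proof of Laman's theorem \cite{LY} and in the study of Hadamard products of linear spaces (see \cite{ADT}). The lengths are then matched by inserting whole periods in the edges. In one degenerate case this is an inhomogeneous Diophantine problem, as it is for the negative frequencies in \cite{NRS}.

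We end with some notation.
\begin{itemize}
\item We set $\bar r=1$, $\bar s=1-2/p$ if $\sigma=1$, and $\bar r=\bar s=\infty$ if $\sigma=-1$. The inverse of $W\colon[0,\bar r)\to[0,\bar s)$ is $r(w)$.
\item For $0<s<\bar s$, the real solutions of \eqref{ode} with $|U|<\bar r$ and constant \eqref{energy} equal to $s$ describe a closed orbit $O_s$ in the $(U,U')$ plane. Its period is $T(s)$.
\item For $s>0$, $0\le w\le s$ and $w<\bar s$, we denote by $\theta(s,w)$ the first time at which the solution with data $(0,\sqrt s)$ reaches $r(w)$. The properties of $T$ and $\theta$ that we need are in Lemma \ref{period}.
\item $\one$ is the vector with all entries equal to $1$, and $e\ni v$ means that the edge $e$ meets the vertex $v$.
\end{itemize}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We first solve the vertex conditions with the constants \eqref{energy} as unknowns, and fit the lengths afterwards.

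Let $\PP$ be a family of $N\ge1$ closed $Z$-bridges, let $A$ be the set of their edges, and put $m=|A|$. An inner vertex is terminal or has degree at least three. Let $\Omega$ be the set of $s\in(0,\infty)^A$ such that, at each non-terminal inner vertex $v$, the equation
\begin{equation}\label{vertex}
\sqrt{s_{e(v)}-w_v}=\sum_{e\ni v,\ e\ne e(v)}\sqrt{s_e-w_v}
\end{equation}
has a solution $w_v\in(0,\min_{e\ni v}s_e)$. Here $e(v)$ is the edge at $v$ with the largest $s_e$, which is unique when \eqref{vertex} holds. At a terminal vertex $v$ with edge $e$ we put $w_v=s_e$.

\begin{lemma}\label{cone}
The set $\Omega$ is open. It is invariant under independent dilations of the blocks $s|_P$, $P\in\PP$, and under $s\mapsto s+C\one$ for $C\geq0$. The functions $w_v$ are analytic and homogeneous of degree one, and $w_v(s+C\one)=w_v(s)+C$.

Moreover, let $\Lambda>m^2$ and $S=\Lambda^m$. If $s\in\{0,\Lambda,\Lambda^2,\dots,\Lambda^m\}^A$ takes distinct values on the edges at each inner vertex, then $s+\frac S3\one\in\Omega$. In particular $\Omega\ne\emptyset$.
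\end{lemma}

\begin{proof}
Let $f(w)$ be the left side of \eqref{vertex} minus the right side. The sum has at least two terms, so $f'>0$ for $w<\min_{e\ni v}s_e$, and $f(w)\to-\infty$ as $w\to-\infty$. The root is therefore unique and simple, and the first part follows.

For $s$ as in the second part and $w=\min_{e\ni v}s_e$, we have $s_e-w\le(s_{e(v)}-w)/\Lambda$ for $e\neq e(v)$, so $f(w)>0$. Hence there is a root $w_v<\min_{e\ni v}s_e$. If $w_v\le0$, the right side of \eqref{vertex} exceeds $2\sqrt{-w_v}$, so $S-w_v>-4w_v$. In all cases $w_v+S/3>0$.
\end{proof}

Choose a sign $\eta_{e,z}=\pm1$ whenever $e\in A$ meets $z\in Z$. The \emph{flux} $F_P(s)\in\R^Z$ of a bridge is given by
\begin{equation}\label{flux}
F_P(s)_z=\sum_{e\in P,\ e\ni z}\eta_{e,z}\sqrt{s_e}.
\end{equation}
We say that $s$ is \emph{balanced} if
\begin{equation}\label{balance}
\sum_{P\in\PP}\lambda_PF_P(s)=0\qquad\text{for some }\lambda_P\in\C\text{ with }|\lambda_P|=1 .
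\end{equation}

Next choose a sign $\varepsilon_v$ at each inner vertex. Put $\varepsilon_{e,v}=\varepsilon_v$ if $e=e(v)$, and $\varepsilon_{e,v}=-\varepsilon_v$ otherwise; at terminal vertices the sign is immaterial. For $s\in\Omega$ with entries below $\bar s$, associate with each end $v$ of $e\in A$ the following point of $O_{s_e}$:
\begin{equation}\label{points}
\big(0,\eta_{e,v}\sqrt{s_e}\big)\ \text{ if }v\in Z,\qquad
\big(r(w_v),\varepsilon_{e,v}\sqrt{s_e-w_v}\big)\ \text{ if $v$ is inner}.
\end{equation}
Let $\vartheta_{e,v}(s)$ be the time needed to reach this point from $(0,\sqrt{s_e})$, divided by $T(s_e)$. It equals $0$ or $1/2$ if $v\in Z$, and $1/4$ if $v$ is terminal. Otherwise it equals
\begin{equation}\label{angle}
\frac{\theta(s_e,w_v)}{T(s_e)}\quad\text{or}\quad\frac12-\frac{\theta(s_e,w_v)}{T(s_e)},
\end{equation}
according as $\varepsilon_{e,v}=1$ or $-1$. For an edge with ends $v,v'$ we set
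\[
\tau_e=\tfrac12-\vartheta_{e,v}-\vartheta_{e,v'} .
\]
These functions are analytic in $s$, and $|\tau_e|\le1/2$.

\begin{lemma}\label{glue}
Let $s\in\Omega$ be balanced, with entries below $\bar s$. Suppose that $k>0$ and that positive integers $n_e$ satisfy
\begin{equation}\label{match}
k\ell_e=T(s_e)\big(n_e+\tau_e(s)\big),\qquad e\in A.
\end{equation}
Then there is a current-free standing wave of frequency $k^2$ supported on $A$. It is real if all $\lambda_P$ equal $1$. Its rescaled profile satisfies $|U|\le r(s_e)$ and $|U'|\le\sqrt{s_e}$ on $e$.
\end{lemma}

\begin{proof}
Let $e\in P$ have ends $v,v'$. Take the real solution of \eqref{ode} which starts at $v$ from the point \eqref{points}. The reflection $(U,U')\mapsto(U,-U')$ acts on $O_{s_e}$ by $\vartheta\mapsto\frac12-\vartheta$. So by \eqref{match}, after time $k\ell_e$ the value and the outgoing derivative at $v'$ are those prescribed by \eqref{points}. Multiply this solution by $\lambda_P$, and set $U=0$ outside $A$. Then $U$ is continuous and vanishes on $Z$. No half-line is attached at an inner vertex, so the Kirchhoff condition holds there by the definition of $w_v$. On $Z$ it is \eqref{balance}.
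\end{proof}

System \eqref{match} has $m$ equations, and $k$ is one unknown. We therefore need a hypersurface of balanced points. If $P$ is a chord, let $L_P\subset\R^Z$ be the line spanned by $F_P$. Otherwise let $L_P=\R^{Z_P}$. In the second case the components of $F_P$ depend on disjoint sets of variables. So in both cases $F_P$ is a submersion of $(0,\infty)^P$ into $L_P$.

For $\QQ\subset\PP$, let $\rho(\QQ)$ be the maximal rank of a system of vectors chosen one from each $L_P$, $P\in\QQ$. The fluxes attain all these ranks simultaneously for $s$ in an open dense set. We call a nonempty family $\QQ$ \emph{tight} if $|\QQ|\ge2\rho(\QQ)$ and no nonempty proper subfamily satisfies the corresponding inequality.

\begin{lemma}\label{tight}
If $\QQ$ is tight, then $|\QQ|=2\rho(\QQ)$, and $\rho(\QQ\setminus\{P\})=\rho(\QQ)$ for every $P\in\QQ$. If in addition $|\QQ|=2$, then $\QQ$ contains no chord and \emph{(T$_1$)} holds.
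\end{lemma}

\begin{proof}
Since $\rho(\QQ)\ge1$, we have $|\QQ|\ge2$, and
\[
|\QQ|-1\le2\rho(\QQ\setminus\{P\})-1\le2\rho(\QQ)-1\le|\QQ|-1 .
\]
If $|\QQ|=2$, the two spaces $L_P$ are the same line. As there are no multiple edges, this is a coordinate axis. So both bridges have the same single attachment $z$, and they are closed $\{z\}$-bridges.
\end{proof}

We shall use the following theorem of Lov\'asz (\cite[Theorem 2.3]{Lov}; see also \cite{LY} and \cite[Section 5]{RW}). \emph{Let $\Pi_1,\dots,\Pi_N$ be nonzero subspaces of a finite-dimensional real vector space. For all hyperplanes $\mathcal H$ outside a proper algebraic subset,}
\begin{equation}\label{lovasz}
\dim\sum_i(\Pi_i\cap\mathcal H)=\min\sum_j\Big(\dim\sum_{i\in I_j}\Pi_i-1\Big),
\end{equation}
\emph{where the minimum is over all partitions $\{I_j\}$ of $\{1,\dots,N\}$ into nonempty sets.}

\begin{lemma}\label{surface}
Assume one of \emph{(T$_1$)--(T$_3$)}. Then $Z$, $\PP$ and the signs $\eta$ can be chosen so that $\Omega$ contains a nonempty analytic hypersurface $M$ of balanced points, of one of the following types.
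\begin{itemize}
\item[\emph{(I)}] $M$ contains a point with pairwise distinct entries.
\item[\emph{(II)}] $M=\{s\in\Omega:s_a=s_b\}$, where the edges $a$ and $b$ join a vertex of $Z$ to distinct inner vertices $v$ and $v'$, and $v$ is not terminal.
\end{itemize}
Under \emph{(T$_1$)} one can take all $\lambda_P=1$. Under \emph{(T$_2$)} one can take $M$ of type \emph{(I)}.
\end{lemma}

\begin{proof}
Observe first that $M$ is of type (I) if, at some point, a normal vector has at least three nonzero entries. Indeed, near this point each hyperplane $s_e=s_{e'}$ meets $M$ in a nowhere dense set.

Assume (T$_1$). Let $Z=\{z\}$, let $\PP$ consist of all closed $\{z\}$-bridges, and let $q\ge2$ be the number of edges of $A$ at $z$. Give the other edges of $A$ the values $\Lambda,\dots,\Lambda^{m-q}$. Give the edges at $z$ the value $0$, except that one of them gets $S$ if $q$ is odd. An inner vertex meets at most one edge at $z$, so adding $\frac S3\one$ gives a point of $\Omega$ by Lemma \ref{cone}. At this point the numbers $\sqrt{s_e}$, $e\ni z$, equal $\sqrt{S/3}$, except that one equals $2\sqrt{S/3}$ if $q$ is odd. Hence for suitable signs the hypersurface
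\[
M=\Big\{s\in\Omega:\sum_{e\in A,\ e\ni z}\eta_{e,z}\sqrt{s_e}=0\Big\}
\]
is nonempty. It is of type (I) if $q\ge3$, and of type (II) if $q=2$, by (H).

Now assume (T$_2$) or (T$_3$), and start from the given family of chords or of closed bridges. Give each chord opposite signs at its ends, and choose the other signs arbitrarily. Under (T$_2$) all fluxes have zero sum, so $\rho\le|Z|-1$. Under (T$_3$) we use $\rho\le|Z|$. In both cases there is a tight subfamily, which we take as $\PP$. By Lemma \ref{tight}, the case $N=2$ cannot occur for chords, and otherwise it has just been treated. So let $N=2\rho\ge4$, where $\rho=\rho(\PP)$.

Fix $s^0\in\Omega$ at which all ranks are maximal. The space
\[
K=\Big\{c\in\R^{\PP}:\sum_Pc_PF_P(s^0)=0\Big\}
\]
has dimension $\rho$. Let $\pi_P\in K^*$ be the coordinate functionals. For $\emptyset\ne I\subsetneq\PP$, the $\pi_P$ with $P\in I$ span a space of dimension $d(I)=|I|-\rho+\rho(\PP\setminus I)$. By tightness $2\rho(\PP\setminus I)\ge N-|I|+1$, so
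\begin{equation}\label{dual}
2d(I)-1\ge|I| .
\end{equation}
In particular every $\pi_P$ is nonzero.

In $K^*\times K^*$ consider the planes $\Pi_P=\R\pi_P\times\R\pi_P$. Every hyperplane has the form $\mathcal H=\{(f,g):f(\beta)=g(\alpha)\}$ with $\alpha,\beta\in K$. Choose $\alpha,\beta$ generic, so that in particular $c^0=\alpha+i\beta$ has no zero entry. Then $\Pi_P\cap\mathcal H$ is spanned by $(\alpha_P\pi_P,\beta_P\pi_P)$, which is half the differential at $c^0$ of the function $|c_P|^2$ on $K+iK$. By \eqref{lovasz} and \eqref{dual}, any $N-1$ of these differentials are independent. All of them lie in $\mathcal H$, which has dimension $N-1$. Thus $c\mapsto(|c_P|^2)_P$ has rank $N-1$ at $c^0$, and the linear relation among the differentials has no zero coefficient.

Let $\Sigma$ be a small neighbourhood of $s^0$ in the affine space where $\sum_{e\in P}s_e$ is fixed for every $P$. The pairs $(s,c)\in\Sigma\times\C^{\PP}$ with $\sum_Pc_PF_P(s)=0$ form an analytic manifold. Near $(s^0,c^0)$ the map
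\[
\Phi(s,c)=\big(|c_P|^2\,s|_P\big)_{P\in\PP}
\]
sends it to balanced points of $\Omega$, with $\lambda_P=c_P/|c_P|$. Use a point of $\Sigma$ and the $N$ dilation factors as coordinates on $\Omega$. Then $d\Phi(s^0,c^0)$ is block triangular, with the identity as first block, so its rank is $(m-N)+(N-1)=m-1$. Restricting $\Phi$ to a suitable submanifold gives a hypersurface $M$ tangent to the range of $d\Phi(s^0,c^0)$. A nonzero covector annihilating this range restricts, on the $N$ dilation directions, to the relation found above. So it has a nonzero entry in each of the $N\ge4$ blocks, and $M$ is of type (I).
\end{proof}

The dilates $tM$, $t>0$, also consist of balanced points. Fix an edge $a\in A$, which in type (II) is the one so named, and put
\[
R_e(s)=\frac{T(s_e)}{T(s_a)}\quad(e\ne a).
\]
In type (I) let $\Psi=(R_e)_{e\neq a}$. In type (II) we have $R_b=1$ on $M$, and we let
\[
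\Psi=\big(\Theta,(R_e)_{e\ne a,b}\big),\qquad\Theta=\frac{\tau_a}{\ell_a}-\frac{\tau_b}{\ell_b}.
\]

\begin{lemma}\label{chart}
For every $\ell$ there are signs $\varepsilon_v$, a number $t>0$ and a point $s^\circ\in tM$ with entries below $\bar s$, such that $\Psi\colon tM\to\R^{m-1}$ is a local diffeomorphism at $s^\circ$.
\end{lemma}

\begin{proof}
For small $s$, the common kernel of the differentials $dR_e$ in $\R^A$ is spanned by
\[
X=\sum_e\frac{T(s_e)}{T'(s_e)}\,\partial_e=\sum_es_e^{1-\gamma}g(s_e^\gamma)\,\partial_e .
\]
By Lemma \ref{period}, $g(y)=\sum_jg_jy^j$ has $g_0\neq0$ and infinitely many nonzero coefficients.

In type (I) we must make $X$ transverse to $tM$. Let $s\in M$ have distinct entries and let $\xi\neq0$ be normal to $M$ at $s$. Then $\xi$ is normal to $tM$ at $ts$, and
\[
\xi\cdot X(ts)=t^{1-\gamma}\sum_jg_j\,t^{j\gamma}\sum_e\xi_e\,s_e^{1-\gamma+j\gamma}.
\]
For large $j$ the inner sum is nonzero, being dominated by the largest $s_e$ with $\xi_e\ne0$. So this power series in $t^\gamma$ is not identically zero, and it does not vanish for small $t>0$.

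In type (II), $X$ is tangent to $M=tM$ and spans the common kernel on $M$ of the $dR_e$, $e\neq a,b$. We must arrange that
\[
X\Theta=-\frac{X\vartheta_{a,v}}{\ell_a}+\frac{X\vartheta_{b,v'}}{\ell_b}\ne0 .
\]
By \eqref{angle}, reversing $\varepsilon_v$ changes the sign of the first term and leaves the second unchanged. So it suffices to have $X\vartheta_{a,v}\neq0$.

By \eqref{theta}, as $t\to0$ the function $s\mapsto\theta(ts_a,tw_v(s))/T(ts_a)$ converges locally in $C^1$ to $\frac1{2\pi}\arcsin\sqrt{w_v/s_a}$. Hence
\[
t^\gamma(X\vartheta_{a,v})(ts)\to\pm\frac{g_0}{2\pi}\,Y\arcsin\sqrt{w_v/s_a},\qquad Y=\sum_es_e^{1-\gamma}\partial_e .
\]
It remains to find $s\in M$ with $Y(w_v/s_a)\ne0$. Put $\mu_e=\partial_ew_v$. By Lemma \ref{cone}, $\sum\mu_e=1$ and $\sum\mu_es_e=w_v$, so
\[
s_a\,Y(w_v/s_a)=\sum_e\mu_es_e\big(s_e^{-\gamma}-s_a^{-\gamma}\big).
\]
Replacing $s$ by $s+C\one\in M$ does not change the $\mu_e$. It turns the right side into
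\[
\gamma\,C^{-\gamma}\big(s_a-w_v(s)\big)+O(C^{-\gamma-1}).
\]
Since $v$ is not terminal, $s_a>w_v(s)$, and this is nonzero for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We solve \eqref{match} with $s\in tM$ near $s^\circ$. The equation for $a$ defines $k$, and the others become
\begin{equation}\label{ratio}
R_e(s)=\frac{\ell_e\,(n_a+\tau_a(s))}{\ell_a\,(n_e+\tau_e(s))},\qquad e\neq a .
\end{equation}
In type (II) the equation for $b$ reads
\begin{equation}\label{dioph}
\Theta(s)=\frac{n_b}{\ell_b}-\frac{n_a}{\ell_a}.
\end{equation}
In type (I) let $n_a\to\infty$ arbitrarily. In type (II) the ratio $\ell_b/\ell_a$ is irrational, so Kronecker's theorem gives integers $n_a,n_b\to+\infty$ for which the right side of \eqref{dioph} tends to $\Theta(s^\circ)$. For the remaining edges let $n_e$ be the integer part of $n_a\ell_e/(\ell_aR_e(s^\circ))$.

Along this sequence the system has the form $\Psi(s)=\Psi_j(s)$, where the continuous maps $\Psi_j$ tend uniformly to the constant $\Psi(s^\circ)$. By Lemma \ref{chart}, for large $j$ the map $\Psi_j\circ\Psi^{-1}$ sends a fixed small closed ball around $\Psi(s^\circ)$ into itself. Brouwer's theorem gives a solution $s$, and Lemma \ref{glue} gives a standing wave with $k=T(s_a)(n_a+\tau_a)/\ell_a\to\infty$.

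Incommensurability was used only in type (II). The assertions about (T$_1$) and (T$_2$) therefore follow from the last part of Lemma \ref{surface}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

We bound the dimension of the set of all possible vertex data. We use the standard facts on dimension, fibres and analytic stratifications of semialgebraic sets \cite{BCR}; a set of negative dimension is empty.

Fix $Z\supset B$, so that all $Z$-bridges are closed. Let $\PP$ be a family of $N\ge1$ of them, with $m$ edges in total. The signs $\eta_{e,z}$ and $\varepsilon_{e,v}$ are now fixed but arbitrary. For $P\in\PP$, let $D_P$ be the set of pairs $(s,w)$ of positive vectors, indexed by the edges and the inner vertices of $P$, such that at each inner vertex
\begin{equation}\label{gen}
w_v\le\min_{e\ni v}s_e,\qquad\sum_{e\ni v}\varepsilon_{e,v}\sqrt{s_e-w_v}=0 .
\end{equation}
This is a semialgebraic cone. We keep the definitions of $F_P$, $L_P$ and $\rho$.

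\begin{lemma}\label{dimP}
\emph{(i)} We have $\dim D_P\le|P|$. Outside a semialgebraic subset of dimension less than $|P|$, the projection $(s,w)\mapsto s$ is finite-to-one on $D_P$.

\emph{(ii)} The subset of $D_P$ where $F_P=0$ has dimension at most $|P|-1$, and at most $|P|-2$ if $|Z_P|\ge2$.
\end{lemma}

\begin{proof}
Given $s$, call an inner vertex \emph{transparent} if its edges can be paired so that paired edges have equal $s_e$ and opposite signs $\varepsilon_{e,v}$. Such a vertex has degree at least four. The functions $w\mapsto\sqrt{s_e-w}$ are linearly independent for distinct values of $s_e$. So at a non-transparent vertex, \eqref{gen} has finitely many solutions $w_v$.

Cover $D_P$ by finitely many parts, according to the set of transparent vertices and the pairings. Consider a part with $t$ transparent vertices and $l\ge2t$ pairs. The pairs link the edges of $P$ into trails, on each of which $s$ is constant. Let $c$ be the number of trails that are linked cyclically. There are $|P|-l+c$ trails, so the part has dimension at most
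\begin{equation}\label{count}
|P|-l+c+t .
\end{equation}
By (H) a cyclic trail has at least three edges, so $c\le l/3$. Hence \eqref{count} is at most $|P|-t/3$, and the dimension is at most $|P|-1$ when $t\ge1$. This proves (i). The first claim in (ii) follows, since $F_P$ does not vanish on an open set of vectors $s$.

Now let $|Z_P|\ge2$. The flux of a chord never vanishes, so assume that $P$ is not a chord. If $t=0$, the equation $F_P=0$ has codimension $|Z_P|$ in $s$, because $F_P$ is a submersion.

If $t\ge1$, then $F_P$ is a linear function of the square roots of the values of $s$ on the trails. If this function is not identically zero, the equation $F_P=0$ lowers the bound \eqref{count} by one, as required. Otherwise, every trail that ends at an attachment has its other end at the same attachment. There are then at least two such trails. They are not linked cyclically, and each has at least three edges, hence uses at least two pairs. So $c\le(l-4)/3$, and \eqref{count} is at most $|P|-(t+4)/3<|P|-1$.
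\end{proof}

Let $\DD\subset\prod_PD_P$ be the semialgebraic set of points satisfying \eqref{balance}. Let $\DD_\R$ be the subset where one can take $\lambda_P=\pm1$.

\begin{lemma}\label{dimD}
If $\dim\DD\ge m-1$, then one of \emph{(T$_1$)--(T$_3$)} holds. If $\dim\DD_\R\ge m-1$, then \emph{(T$_1$)} holds.
\end{lemma}

\begin{proof}
If $N=1$, then \eqref{balance} says $F_P=0$. By Lemma \ref{dimP}(ii), $P$ has a single attachment. At least two edges of $P$ must meet there, so (T$_1$) holds. From now on $N\ge2$.

Let $\Sigma_j\subset\prod_PD_P$ be the set where the fluxes have rank $j$. It is invariant under the $N$ independent dilations of the factors, so it is the product of $(0,\infty)^N$ and a set of dimension $\dim\Sigma_j-N$. Given a point of $\Sigma_j$, the dilation factors that make it balanced have the form $(|c_P|^2)_P$ with $\sum c_PF_P=0$. These vectors $c$ form a complex space of dimension $N-j$, and their common phase is irrelevant. For $\DD_\R$ they can be taken real. Hence
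\[
\dim(\DD\cap\Sigma_j)\le\dim\Sigma_j+N-2j-1,\qquad
\dim(\DD_\R\cap\Sigma_j)\le\dim\Sigma_j-j .
\]
Choose $j$ so that the relevant left side is at least $m-1$. Then $\delta=m-\dim\Sigma_j$ is $0$ or $1$, and
\begin{equation}\label{key}
N\ge2j+\delta\quad\text{for }\DD,\qquad j+\delta\le1\quad\text{for }\DD_\R .
\end{equation}

We claim that, for some $\QQ\subset\PP$ with $|\QQ|=N-\delta$, the projection of $\Sigma_j$ to $\prod_{P\in\QQ}D_P$ has dimension $\sum_{P\in\QQ}|P|$. This is clear if $\delta=0$. If $\delta=1$, stratify each $D_P$, and take a product of strata that meets $\Sigma_j$ in dimension $m-1$. If this product has dimension $m-1$, omit the unique factor whose stratum has dimension less than $|P|$. If it has dimension $m$, then $\Sigma_j$ contains a smooth hypersurface of it, and we omit a factor in which a normal vector has a nonzero component. This proves the claim.

By Lemma \ref{dimP}(i), the fluxes of $\QQ$ then have rank at most $j$ on an open set of vectors $s$. Therefore
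\[
1\le\rho(\QQ)\le j .
\]
For $\DD_\R$, \eqref{key} now gives $j=1$ and $\QQ=\PP$. Any two bridges form a tight family, and Lemma \ref{tight} gives (T$_1$).

For $\DD$, \eqref{key} gives $|\QQ|\ge2\rho(\QQ)$, and we may pass to a tight subfamily, still called $\QQ$. Let $Z'=\bigcup_{P\in\QQ}Z_P$; the members of $\QQ$ are closed $Z'$-bridges. Choose generic vectors in the spaces $L_P$, $P\in\QQ$, and let $L$ be their span. By Lemma \ref{tight}, $L$ is still spanned when any one of the vectors is omitted. Maximality of the rank then forces $L_P\subset L$ for all $P\in\QQ$. Thus
\[
|\QQ|=2\rho(\QQ)=2\dim\sum_{P\in\QQ}L_P .
\]

Let $y\in\R^{Z'}$ be orthogonal to all these $L_P$. Then $|y_z|$ takes the same value at both ends of a chord of $\QQ$, and $y$ vanishes at the attachments of every other member of $\QQ$. Moreover $\QQ$ cannot be split into two nonempty families without common attachments, since $\rho$ would be additive and one of them would contradict tightness. So $|y_z|$ is constant on $Z'$. It follows that the vectors $y$ form a space of dimension at most one, which is trivial unless $\QQ$ consists of chords.

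If $\QQ$ consists of chords, we get $|\QQ|\ge2|Z'|-2$, which is (T$_2$). Otherwise $|\QQ|=2|Z'|$, which gives (T$_3$) if $|Z'|\ge2$ and (T$_1$) if $|Z'|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $U$ be the rescaled profile of a current-free embedded wave. We first check that $|U|<\bar r$, which needs proof only for $\sigma=1$. The function $|U|^2$ satisfies the Kirchhoff conditions, so all its outgoing derivatives vanish at a maximum point. There, on each adjacent edge,
\[
0\ge\tfrac12(|U|^2)''=|U'|^2+|U|^2\big(|U|^{p-2}-1\big).
\]
If the maximum were at least $1$, it would equal $1$ and $U'$ would vanish at every maximum point. By uniqueness for \eqref{ode}, the set $\{|U|=1\}$ would be open and closed. This is impossible, as $U=0$ on the half-lines.

Let $Z\supset B$ be the set of vertices where $U=0$, and let $\PP$ be the family of $Z$-bridges on which $U\not\equiv0$. At a point $x_0$ with $U(x_0)\ne0$ the ratio $U'/U$ is real, so $U/U(x_0)$ is real on the whole edge by uniqueness. Since $U\ne0$ at inner vertices, on each $P\in\PP$ the function $U$ is a real function times a constant $\lambda_P$ of modulus one. Let $s_e>0$ be given by \eqref{energy}, and let $w_v=W(|U(v)|)$. For suitable signs, the Kirchhoff conditions say that $(s,w)\in\DD$. If $U$ is real, then $(s,w)\in\DD_\R$.

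These data determine the lengths up to countably many choices. Indeed, put $w_v=0$ for $v\in Z$. For an edge of a bridge in $\PP$, with ends $v,v'$, we have
\begin{equation}\label{lengths}
k\ell_e=\pm\theta(s_e,w_v)\pm\theta(s_e,w_{v'})+\tfrac12n_eT(s_e),\qquad n_e\in\mathbb Z .
\end{equation}
The last term is absent if $s_e\ge\bar s$, since the real solution is then monotone. Stratify $\DD$, or $\DD_\R$, compatibly with the conditions $w_v=s_e$, $w_v<\bar s$ and $s_e<\bar s$. By Lemma \ref{period}, the right side of \eqref{lengths} is analytic on each stratum where it is defined.

Under the hypotheses of the theorem, Lemma \ref{dimD} shows that the strata have dimension at most $m-2$. With $k$ as one more parameter, the $m$ lengths in \eqref{lengths} lie in a countable union of analytic images of manifolds of dimension at most $m-1$. This is a countable union of compact null sets of $\R^m$, so it is null and meagre. There are finitely many choices of $Z$, $\PP$ and the signs, and the theorem follows.
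\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

By Proposition \ref{linear} and Baire's theorem, it is enough to prove the following for each $\epsilon>0$: the set of lengths admitting an embedded wave with $\|u\|_{H^1}<\epsilon$ has dense interior.

Fix $\ell^\circ\in(0,\infty)^E$ and apply Lemmas \ref{surface} and \ref{chart} with these lengths. Renaming $tM$, we may assume that $s^\circ\in M$. For large $k$, let $n_e$ be the integer part of $k\ell_e^\circ/(2\pi)$. For $0<t\le1$, $\kappa$ near $k$, and $s\in M$ near $s^\circ$, define
\[
\mathcal L^t_e(\kappa,s)=\frac{T(ts_e)\big(n_e+\tau_e(ts)\big)}{\kappa},\qquad e\in A .
\]
Let $J(t)$ be the Jacobian determinant of $\mathcal L^t$ at $(k,s^\circ)$, in a fixed chart of $M$.

We have $J(1)\ne0$ if the $m-1$ differentials
\[
d\log\frac{\mathcal L^1_e}{\mathcal L^1_a}=d\log R_e+\frac{d\tau_e}{n_e+\tau_e}-\frac{d\tau_a}{n_a+\tau_a},\qquad e\ne a,
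\]
are independent on $M$ at $s^\circ$. As $k\to\infty$ they tend to $d\log R_e$. In type (II) we have $d\log R_b=0$ on $M$, but the differential for $e=b$, multiplied by $k/(2\pi)$, tends to $-d\Theta$. So Lemma \ref{chart} gives $J(1)\neq0$ for all large $k$.

Fix such a $k$. The function $J$ is analytic on $(0,1]$, so it is nonzero at arbitrarily small $t$. For these $t$, the map $\mathcal L^t$ sends every neighbourhood of $(k,s^\circ)$ onto a neighbourhood of $\mathcal L^t(k,s^\circ)$. By Lemma \ref{glue}, the lengths in the latter carry embedded waves, whatever the lengths of the edges outside $A$. Since $k$ is fixed, the bounds in that lemma give $\|u\|_{H^1}<\epsilon$ when $t$ is small.

Finally, $T(ts_e^\circ)\to2\pi$ and $|\tau_e|\le1/2$. So $|\mathcal L_e^t(k,s^\circ)-\ell_e^\circ|<4\pi/k$ for small $t$. As $k$ can be arbitrarily large, the proof is complete.

\section{Examples}\label{secex}

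\emph{Half-lines at every vertex.} If $B=V$, the closed bridges are the chords and all embedded waves are current-free. Suppose that every set of $n\ge2$ vertices spans at most $2n-3$ edges, which is Laman's condition for independence in the plane rigidity matroid \cite{LY}. Then for almost every $\ell$ there is no embedded wave. If the condition fails, there are infinitely many for every $\ell$. Finite pieces of the square lattice are of the first kind. A piece of the triangular lattice containing a hexagon with its centre, which has $7$ vertices and $12$ edges, is of the second kind.

\emph{Half-lines at one vertex.} If $B=\{z\}$ and $|E|\ge2$, then (T$_1$) holds, either at $z$ or at its only neighbour. So real embedded waves exist for all pairwise incommensurable lengths.

\emph{Cubic graphs.} Let $\Gamma$ be $3$-regular and $2$-connected, with $|B|\ge2$. Then (T$_1$) fails. A set $Z$ with $|Z|\ge2$ has at most $3|Z|/2$ bridges, so (T$_3$) fails, and (T$_2$) holds only for the tetrahedron. On the tetrahedron embedded waves exist for all lengths, but for almost all lengths none of them is real up to a constant phase.

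\begin{remark}
Hypothesis (H) removes degenerate configurations. A loop carries odd solutions for every length. Two parallel edges, or two adjacent terminal edges, form a tight family for which the function $\Theta$ is constant. Equation \eqref{dioph} then forces a rational ratio, as in \cite{NRS,ST}. We have not classified the graphs that contain such pairs.
\end{remark}

\section{Appendix: The period function and the eigenvalues of $H_\G$}

\begin{lemma}\label{period}
There is a function $h$, analytic on $(-\infty,\bar\zeta)$ with $\bar\zeta=(1-2/p)^\gamma$, such that $h(0)=1$ and
\begin{equation}\label{theta}
\theta(s,w)=\int_0^{\arcsin\sqrt{w/s}}h\big(\sigma s^\gamma\sin^{2\gamma}\phi\big)\,d\phi .
\end{equation}
In particular $\theta$ is analytic for $0<w<\min(s,\bar s)$, and $T(s)=4\theta(s,s)$ is analytic on $(0,\bar s)$ with $T(0^+)=2\pi$. For small $s>0$,
\[
T(s)/T'(s)=s^{1-\gamma}g(s^\gamma),
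\]
where $g$ is analytic near $0$, $g(0)\ne0$, and $g$ is not a polynomial.
\end{lemma}

\begin{proof}
We have $r(y)=\sqrt y\,\chi(\sigma y^\gamma)$, where $\chi$ is the analytic solution on $(-\infty,\bar\zeta)$ of
\[
\chi^2\big(1-\tfrac2p\zeta\chi^{2\gamma}\big)=1,\qquad\chi(0)=1 .
\]
Hence $r'(y)=h(\sigma y^\gamma)/(2\sqrt y)$ with $h=\chi+2\gamma\zeta\chi'$, and $h'(0)=(p-1)/p$. Substituting $y=s\sin^2\phi$ in $\theta(s,w)=\int_0^wr'(y)(s-y)^{-1/2}dy$ gives \eqref{theta}.

Thus $T(s)=\mathcal T(\sigma s^\gamma)$, where $\mathcal T$ does not depend on $\sigma$, is positive and analytic on $(-\infty,\bar\zeta)$, and has $\mathcal T'(0)>0$. The formula for $T/T'$ holds with $g(y)=\sigma Q(\sigma y)/\gamma$, where $Q=\mathcal T/\mathcal T'$.

Suppose that $Q$ is a polynomial. Then $\mathcal T=Q\mathcal T'$ on $[0,\bar\zeta)$, so $Q>0$ there. For $\sigma=1$ and $s\to\bar s$, the orbit $O_s$ approaches a cycle through the hyperbolic saddles $(\pm1,0)$. Hence $\mathcal T$ diverges logarithmically at $\bar\zeta$. Since $(\log\mathcal T)'=1/Q$, divergence forces $Q(\bar\zeta)=0$. But then $(\log\mathcal T)'\ge c/(\bar\zeta-\zeta)$ with $c>0$, so $\mathcal T$ diverges at least like a power. This is a contradiction.
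\end{proof}

The next statement is known (cf. \cite{BL,CT}). We include a short proof based on Section \ref{sec2}.

\begin{proposition}\label{linear}
For $\ell$ outside a meagre set of measure zero, $H_\G$ has no eigenvalues.
\end{proposition}

\begin{proof}
An eigenvalue is positive, and its eigenfunction can be taken real and vanishes on the half-lines. Repeat the proof of Theorem \ref{thm2} with $W(r)=r^2$, $T=2\pi$ and $\theta=\arcsin\sqrt{w/s}$. Now \eqref{lengths} is invariant under the $N$ dilations, so we may normalize $\sum_{e\in P}s_e=1$ on each bridge. If $N\ge2$, the normalized data form a set of dimension at most $m-2$, by Lemma \ref{dimP}(i). If $N=1$, then $F_P=0$, and the same bound follows from Lemma \ref{dimP}(ii). We conclude as before.
\end{proof}

\end{document}
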